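\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ppar}[1]{(\!(#1)\!)}
\newcommand{\restfp}{|_{\Gamma_{K_\fp}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\lastjump}{lastjump}
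\DeclareMathOperator{\height}{ht}

\title{Local--global principles for $p$-extensions of arbitrary nilpotency class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gundlach and Seguin proved an exact local--global principle for $G$-extensions of $\F_q(T)$ counted by last jump, where $G$ is a $p$-group of nilpotency class at most~$2$ and $p$ is the characteristic.
We extend it to groups of any class whose elements of order~$p$ (of order dividing $8$ or $9$ if $p=2$ or $3$) lie in the second center, and to groups of exponent~$3$, and we derive it from a bijection.
We show that it fails for a group of order~$p^4$ for every~$p$.
For odd~$p$, we determine exactly when it holds among the groups generated by elements of order~$p$.
Finally, we prove the principle for every finite $p$-group after replacing the last jump by a weighted version, which is the usual last jump in class~$2$.
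The weights are optimal for $p=2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p$ be a prime and let $G$ be a finite $p$-group, with upper central series $1=Z_0\subseteq Z_1\subseteq Z_2\subseteq\cdots$.
For a field $F$ of characteristic~$p$, we write $\Gamma_F$ for the Galois group of its maximal pro-$p$ extension $F(p)$.
If $F$ is a local field, $\Gamma_F^v$ denotes the ramification filtration in the upper numbering, and the \emph{last jump} of $\rho\in\Hom(\Gamma_F,G)$ is
\[
  \lastjump\rho:=\inf\{v\geq0\mid\rho(\Gamma_F^v)=1\}.
\]
Throughout, $K$ is a global function field of characteristic~$p$ \textbf{whose class number is prime to~$p$}, for instance $K=\F_q(T)$.
We say that $G$ satisfies the \emph{local--global principle} over $K$ for a local invariant $f$ if
\begin{equation}\label{eq:lgp}
  \frac{\bigl|\{\rho\in\Hom(\Gamma_K,G)\mid\forall\fp,\ f(\rho\restfp)=v_\fp\}\bigr|}{|G|}
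  =\prod_\fp\frac{\bigl|\{\rho_\fp\in\Hom(\Gamma_{K_\fp},G)\mid f(\rho_\fp)=v_\fp\}\bigr|}{|G|}
\end{equation}
for every family $(v_\fp)$ of nonnegative real numbers, indexed by the places of~$K$ and almost all zero.
The hypothesis on the class number cannot be dropped: without it, a nontrivial $G$ admits more than $|G|$ unramified homomorphisms, and \eqref{eq:lgp} fails when all $v_\fp$ vanish.

Gundlach and Seguin \cite[Theorem~1.1]{GS26} proved \eqref{eq:lgp} for the last jump when $K=\F_q(T)$ and $G=Z_2$.
Our first result only asks that $Z_2$ contain the elements of small order.

\begin{theorem}\label{thm:main}
Let $e:=8$ if $p=2$, $e:=9$ if $p=3$, and $e:=p$ if $p\geq5$.
Assume that
\begin{itemize}
  \item[(a)] every $g\in G$ with $g^e=1$ lies in $Z_2$, or
  \item[(b)] $p=3$ and $G$ has exponent~$3$.
\end{itemize}
Then $G$ satisfies the local--global principle over $K$ for the last jump.
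The equality \eqref{eq:lgp} comes from a bijection, and all its factors are integers.
\end{theorem}

For every~$p$, condition~(a) allows groups of arbitrarily large class, such as the kernels of $\mathrm{GL}_n(\Z/p^k\Z)\to\mathrm{GL}_n(\Z/p^2\Z)$.
Some condition on the elements of order~$p$ is needed:

\begin{theorem}\label{thm:failure}
If every maximal elementary abelian subgroup of $G$ is normal, then \eqref{eq:lgp} holds for the last jump whenever all $v_\fp$ are at most~$1$.
Otherwise, let $\fp$ be any place whose degree is divisible by~$p$ and at least $2|G|^2$.
If $v_\fp=1$ and all other entries are zero, the left-hand side of \eqref{eq:lgp} is strictly larger than the right-hand side.
\end{theorem}

Together, the two theorems give complete answers in the following cases.

\begin{corollary}\label{cor:classification}
Consider the local--global principle over $K$ for the last jump.
\begin{itemize}
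  \item[(i)] Let $p$ be odd, and let $G$ be generated by elements of order~$p$.
  The principle holds if and only if $G$ has class at most~$2$ or exponent~$3$.
  \item[(ii)] For every $p$, it fails for a group of class~$3$ and order~$p^4$.
  It holds for the group of unitriangular $n\times n$ matrices over $\F_p$ if and only if $n\leq3$.
  \item[(iii)] Let $p\neq3$, and let $\mathcal V$ be a class of finite $p$-groups closed under subgroups, quotients and finite products.
  The principle holds throughout $\mathcal V$ if and only if all members of $\mathcal V$ have class at most~$2$.
\end{itemize}
\end{corollary}

Thus the theorem of Gundlach and Seguin does not extend verbatim to all $p$-groups.
It does extend once the jumps in the upper quotients of $G$ are given more weight.
For a local homomorphism~$\rho$, put
\[
  \height\rho:=\max\Bigl(\lastjump\rho,\ \max_{j\geq1}\,2^{j-1}\lastjump(\rho\bmod Z_j)\Bigr).
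\]
This is the last jump if $G$ has class at most~$2$.
In class $c\geq2$, it lies between $\lastjump\rho$ and $2^{c-2}\lastjump\rho$.

\begin{theorem}\label{thm:all}
Every finite $p$-group satisfies the local--global principle over $K$ for $\height$.
The equality \eqref{eq:lgp} comes from a bijection, and all its factors are integers.
\end{theorem}

For $p=2$, none of the weights $2^{j-1}$ can be lowered (Proposition~\ref{prop:optimal}).

As an application, we count extensions for the groups in which all elements of order~$p$ (of order dividing~$4$ if $p=2$) are central.
Whatever their class, they have the same distribution of last jumps as a suitable abelian group (Theorem~\ref{thm:central}).

Two questions remain open.
For a general $p$-group there is a gap between Theorems~\ref{thm:main} and~\ref{thm:failure}, so we do not have a criterion covering all groups.
We also do not claim that the weights in $\height$ are optimal for odd~$p$.

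\subsection{Relation with previous results}

For $K=\F_q(T)$ and groups of class at most~$2$, the principle is due to Gundlach and Seguin, first for odd $p$ \cite{GS25} and then for all $p$ \cite{GS26}.
They note that no underlying bijection was known for non-abelian groups, and they leave higher class and non-rational base fields for future work.
For abelian groups, they point out that a class number prime to~$p$ suffices.
For arbitrary $p$-groups, \cite[\S6.1]{GS26} treats extensions ramified at a single place of degree prime to~$p$.
Theorem~\ref{thm:failure} shows that this degree condition matters for the last jump.
(The counterexample in \cite[\S6.2]{GS26} concerns the discriminant.)

Our global argument is an arithmetic form of the comparison of local and global $p$-covers due to Harbater \cite{Har} and Katz--Gabber \cite{Katz}.
Detecting ramification by deforming a uniformizer is a classical idea, see \cite{Del,AS}; Abrashkin \cite{Abr21} combines it with weight filtrations in class less than~$p$.
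We use his description of the ramification filtration \cite{Abr95} only for Theorem~\ref{thm:main}(b).
Groups whose elements of order~$p$ lie in a given term of the upper central series are studied in \cite{GW}.

\subsection{Strategy of proof}

For a local field $F$, the pro-$p$ group $\Gamma_F$ is free on a Frobenius element and a family $(x_i)$ of inertia elements \emph{adapted} to the ramification filtration (Definition~\ref{def:adapted}).
The group $\Gamma_K$ is free on one Frobenius element and the adapted families of all places.
Hence \eqref{eq:lgp} holds for any invariant that is determined by the elements $\rho(x_i)$.
Theorems~\ref{thm:main}(a) and~\ref{thm:all} are then consequences of the following local statement, in which
\[
  H(\rho):=\max_{j\geq0}\,2^j\lastjump(\rho\bmod Z_j)
  \qquad\text{and}\qquad
  \bar\rho:=\rho\bmod Z_1\in\Hom(\Gamma_F,G/Z_1).
\]

\begin{theorem}\label{thm:local}
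Let $F=\F_q\ppar t$, and suppose that $\rho,\rho'\in\Hom(\Gamma_F,G)$ agree on an adapted family.
Then $H(\bar\rho)=H(\bar\rho')$, and $\rho$ and $\rho'$ agree on $\Gamma_F^v$ for all $v>H(\bar\rho)$.
\end{theorem}

The main step is an exact formula for $H(\rho)$ in terms of the $\rho(x_i)$ (Theorem~\ref{thm:formula}).
It extends the conductor formula of class field theory to all $p$-groups.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} introduces adapted families, and Section~\ref{sec:abstract} constructs the bijection.
In Section~\ref{sec:local} we prove Theorems~\ref{thm:local}, \ref{thm:all} and~\ref{thm:main}.
Section~\ref{sec:application} contains the application.
In Section~\ref{sec:failure} we prove Theorem~\ref{thm:failure}, Corollary~\ref{cor:classification} and the optimality of the weights.

\subsection{Terminology and notation}

Homomorphisms are continuous, and generation is topological.
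We set $\max\emptyset=0$, $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$ and $[x,y,z]=[[x,y],z]$.
The lower central series of $G$ is written $\gamma_s(G)$.
The $p$-th power map of a ring of characteristic $p$ is denoted by $\sigma$; on a tensor product it acts on the second factor.
For a local or global field with constant field $\F_q$, a \emph{Frobenius element} is an element of its Galois group acting as $x\mapsto x^q$ on constants.
For each place $\fp$ of $K$ we fix a decomposition map $\Gamma_{K_\fp}\to\Gamma_K$.

For a local field $F$, the inertia subgroup is $\Gamma_F^0=\Gamma_F^1$, so last jumps are zero or at least~$1$.
For $v>0$, we have $\rho(\Gamma_F^v)=1$ if and only if $\lastjump\rho<v$.
The groups $\Gamma_F^v$ with $v\geq0$ are unchanged by finite unramified extensions of $F$, which we always take inside~$F(p)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Adapted families}

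Let $F=\F_q\ppar t$, $\cO=\F_q[[t]]$ and $U^n=1+t^n\cO$.
By local class field theory, $\Gamma_F^{\mathrm{ab}}\simeq\Z_p\times U^1$, and $\Gamma_F^v$ maps onto $U^{\lceil v\rceil}$ for $v>0$.

\begin{definition}\label{def:adapted}
An \emph{adapted family} for $F$ is a family of elements $x_i\in\Gamma_F^{a_i}$, whose \emph{levels} $a_i$ are positive integers prime to~$p$, such that for each $a$ prime to $p$ the $x_i$ of level $a$ map to an $\F_p$-basis of $U^a/U^{a+1}$.
\end{definition}

Adapted families clearly exist.
The $p$-th power map $U^n/U^{n+1}\to U^{pn}/U^{pn+1}$ is bijective.
Hence the images $u_i$ of the $x_i$ form a topological $\Z_p$-basis of $U^1$, and $U^n$ is generated by the $u_i^{p^k}$ with $a_ip^k\geq n$.
In particular,
\begin{equation}\label{eq:abelian}
  \lastjump\rho=\max\{a_ip^k\mid k\geq0,\ \rho(x_i)^{p^k}\neq1\}\qquad\text{if $G$ is abelian.}
\end{equation}

\begin{lemma}\label{lem:basechange}
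Let $(x_i)$ be adapted for $F$, let $\phi$ be a Frobenius element, and let $F'|F$ be unramified of degree $p^n$.
Then the elements $x_i^{\phi^l}$ with $0\leq l<p^n$, given the levels $a_i$, form an adapted family for $F'$.
\end{lemma}

\begin{proof}
Write $F'=\F_{q'}\ppar t$.
Under class field theory, the inclusion $\Gamma_{F'}\subseteq\Gamma_F$ corresponds to the norm, and conjugation corresponds to the Galois action.
On the quotients $U^a/U^{a+1}$, the norm induces the trace $\F_{q'}\to\F_q$, which identifies $\F_q$ with the coinvariants of $\F_{q'}$ under the $p$-group $\Gal(F'|F)$.
By Nakayama's lemma, the conjugates of the $x_i$ of level $a$ span $\F_{q'}$ over $\F_p$.
Their number is the dimension of~$\F_{q'}$.
\end{proof}

\subsection{Prescribing homomorphisms}

\begin{lemma}\label{lem:free}
Let $\Gamma=\Gamma_F$ and let $(x_i)$ be an adapted family, or let $\Gamma=\Gamma_K$ and let $(x_i)$ be the union of one adapted family for each place.
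Let $\phi\in\Gamma$ be a Frobenius element.
Then $\rho\mapsto(\rho(\phi),(\rho(x_i))_i)$ is a bijection from $\Hom(\Gamma,G)$ to the set of pairs $(g,(g_i)_i)$, where $g,g_i\in G$ and almost all $g_i$ are trivial.
\end{lemma}

\begin{proof}
Almost all $\rho(x_i)$ are trivial, because last jumps are finite and only finitely many places ramify.
For $G=\F_p$ the statement is class field theory.
Indeed, in the global case $\Gamma_K^{\mathrm{ab}}\simeq\Z_p\times\prod_\fp U^1_\fp$, since the class number and the order of the multiplicative group of constants are prime to~$p$.

In general, choose a central subgroup $N\subseteq G$ of order~$p$.
As $H^2(\Gamma,\F_p)=0$, every homomorphism $\Gamma\to G/N$ lifts to $G$, and its lifts form a torsor under $\Hom(\Gamma,N)$; see \cite[\S2.1]{GS26}.
Likewise, the lifts of a pair for $G/N$ form a torsor under the group of pairs for~$N$.
Our map respects these structures, so we conclude by induction on $|G|$.
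\end{proof}

Applying the lemma to subgroups of $G$, we see that the image of $\rho$ is generated by $\rho(\phi)$ and the $\rho(x_i)$.
In the local case,
\begin{equation}\label{eq:inertia}
  \rho(\Gamma_F^0)=\bigl\langle\rho(x_i)^{\rho(\phi)^l}\bigm| i,\ l\in\Z\bigr\rangle.
\end{equation}
Indeed, the right-hand side is contained in $\rho(\Gamma^0_F)$ and is normal in the image, and modulo it $\rho$ agrees with an unramified homomorphism on all generators.

\subsection{Reminders on $p$-groups}\label{ssec:groups}

We use three classical results.

\emph{The Hall--Petrescu formula} \cite[III.9]{Hup}.
For elements $x,u$ of a group and $n\geq1$, there are $c_s\in\gamma_s(\langle x,u\rangle)$ with $x^nu^n=(xu)^n\prod_{s=2}^nc_s^{\binom ns}$.

\emph{Lazard's theorem} (\cite{Laz}, see \cite[Chap.~III]{Pas}).
Let $G_1\supseteq G_2\supseteq\cdots$ be groups with
\begin{equation}\label{eq:Np}
  [G_n,G_{n'}]\subseteq G_{n+n'}\qquad\text{and}\qquad G_n^p\subseteq G_{pn}.
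\end{equation}
Let $\fn_n\subseteq\F_p[G_1]$ be spanned by the products $(g_1-1)\cdots(g_r-1)$ with $g_l\in G_{n_l}$ and $\sum n_l\geq n$.
Then $G_1\cap(1+\fn_n)=G_n$.

\emph{Levi's theorem} \cite[III.6]{Hup}.
A finite $p$-group satisfying the identity $[x,y,y]=1$ has class at most~$3$, and at most~$2$ if $p\neq3$.
Groups of exponent~$3$ satisfy this identity.

\section{An abstract local--global principle}\label{sec:abstract}

Call a subset $\cC\subseteq\Hom(\Gamma_F,G)$ \emph{Frobenius-free} if there is an adapted family $(x_i)$ such that whether $\rho$ lies in $\cC$ depends only on the elements $\rho(x_i)$.
For example, $\rho$ is unramified if and only if all $\rho(x_i)$ are trivial.

\begin{theorem}\label{thm:abstract}
For each place $\fp$ of $K$, let $\cC_\fp\subseteq\Hom(\Gamma_{K_\fp},G)$ be Frobenius-free, and assume that $\cC_\fp$ is the set of unramified homomorphisms for almost all~$\fp$.
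Choose Frobenius elements $\phi_\fp\in\Gamma_{K_\fp}$ and put $\cC^1_\fp:=\{\rho_\fp\in\cC_\fp\mid\rho_\fp(\phi_\fp)=1\}$.
Then there are bijections
\[
  \cC_\fp\simeq G\times\cC_\fp^1
  \qquad\text{and}\qquad
  \{\rho\in\Hom(\Gamma_K,G)\mid\forall\fp,\ \rho\restfp\in\cC_\fp\}\simeq G\times\prod_\fp\cC^1_\fp.
\]
\end{theorem}

\begin{proof}
At each place, fix an adapted family as in the definition.
For a local homomorphism $\rho_\fp$, let $\rho_\fp^1$ be the homomorphism that agrees with it on this family and kills $\phi_\fp$.
Then $\rho_\fp\in\cC_\fp$ if and only if $\rho_\fp^1\in\cC_\fp^1$.
By Lemma~\ref{lem:free}, the required bijections are $\rho_\fp\mapsto(\rho_\fp(\phi_\fp),\rho_\fp^1)$ and $\rho\mapsto(\rho(\phi),((\rho\restfp)^1)_\fp)$, where $\phi\in\Gamma_K$ is a Frobenius element.
\end{proof}

A local homomorphism with last jump at most $v$ kills all $x_i$ of level greater than $v$, so there are only finitely many.
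Therefore, to prove \eqref{eq:lgp} for $\lastjump$ or $\height$ with integral factors, it suffices to show that the level sets of these functions are Frobenius-free.

\section{Changing the Frobenius element}\label{sec:local}

In this section $F=\F_q\ppar t$, $\phi$ is a Frobenius element and $(x_i)$ is an adapted family.

\subsection{A norm on finite $p$-groups}

For $g\in G$, define
\[
  \nu(g)=\nu_G(g):=\max\{2^jp^k\mid j,k\geq0,\ g^{p^k}\notin Z_j\},
  \qquad
  o(g):=\max\{p^k\mid k\geq0,\ g^{p^k}\neq1\}.
\]
Writing $\bar\nu(g):=\nu_{G/Z_1}(gZ_1)$, we have
\begin{equation}\label{eq:recursion}
  \nu(g)=\max\bigl(o(g),\,2\bar\nu(g)\bigr).
\end{equation}
The function $\nu$ is invariant under conjugation and inversion, and it does not increase under surjective homomorphisms.
Moreover $\nu(g)\geq1$ for $g\neq1$.

\begin{lemma}\label{lem:norm}
For all $g,y\in G$, we have
\[
  \nu(g^p)\leq\nu(g)/p,\qquad\nu([g,y])\leq\nu(g)/2,\qquad\nu(gy)\leq\max(\nu(g),\nu(y)).
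\]
Moreover, if $n$ is a power of $p$ with $n>2\bar\nu(y)$, then $(gy)^n=g^ny^n$.
\end{lemma}

\begin{proof}
The first inequality is clear.
By induction on the class, we may assume that $\bar\nu$ satisfies all three.
For a normal subgroup $N$, let $\bar\nu(N)$ be the maximum of $\bar\nu$ on~$N$.
Then $\bar\nu([N,G])\leq\bar\nu(N)/2$, and $\bar\nu(N)=\bar\nu(g)$ if $N$ is the normal closure of $g$.
We prove the following by induction on $|N|$, for all powers $n$ of $p$:
\begin{itemize}
  \item[(A)] if $\bar\nu(N)<n$, then $[N,G]$ has exponent dividing $n$;
  \item[(B)] if $2\bar\nu(N)<n$, then $(xu)^n=x^nu^n$ for all $x\in G$ and $u\in N$.
\end{itemize}
Both are trivial for $N=1$, so let $N\neq1$.

In the situation of (A), statement (B) applies to the smaller group $[N,G]$.
In particular, the $n$-th power map is an endomorphism of $[N,G]$.
For $x\in N$, the element $x^n$ is central because $\bar\nu(x)<n$.
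Hence $x^n=(x^y)^n=(x[x,y])^n=x^n[x,y]^n$ for all $y\in G$, which proves~(A).

For (B), put $N_2:=N$ and $N_{s+1}:=[N_s,G]$.
The element $c_s$ in the Hall--Petrescu formula lies in $[N_s,G]$, and
\[
  \bar\nu(N_s)\leq2^{2-s}\bar\nu(N)<2^{1-s}n\leq n/s\leq n/\gcd(n,s).
\]
The number $n/\gcd(n,s)$ is a power of $p$ dividing $\binom ns$.
By (A) for $N_s$, we get $c_s^{\binom ns}=1$, which proves~(B).

The last assertion of the lemma follows from (B).
By (A), we have $o([g,y])\leq\bar\nu(g)$.
Since also $2\bar\nu([g,y])\leq\bar\nu(g)\leq\nu(g)/2$, the second inequality follows from \eqref{eq:recursion}.
Finally, let $\mu:=\max(\nu(g),\nu(y))$.
Then $2\bar\nu(gy)\leq\mu$, and $(gy)^n=g^ny^n=1$ for every power $n>\mu$ of~$p$.
So $\nu(gy)\leq\mu$.
\end{proof}

\subsection{Bounding the last jump}

Let $\theta\colon F\to F[[z]]$ be the substitution $t\mapsto t(1+z)$.
If $L|F$ is finite and separable, Hensel's lemma extends $\theta$ uniquely to a ring homomorphism $\theta\colon L\to L[[z]]$ that is the identity modulo~$z$.

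\begin{lemma}\label{lem:disc}
Let $L|F$ be a finite Galois $p$-extension, let $m\geq0$ be an integer, and put $w:=z/t^m$.
If $\theta(L)\subseteq\cO_L[[w]][1/t]$, then the last jump of $L|F$ is at most~$m$.
\end{lemma}

\begin{proof}
After enlarging the residue field of $F$, we may assume that $L|F$ is totally ramified, of degree $d>1$.
Let $s$ be a uniformizer of $L$, with Eisenstein polynomial $P=X^d+\sum_{j<d}c_jX^j$.
The ring $R:=\cO_L[[w]]$ is a local unique factorization domain.
The element $S:=\theta(s)$ of its fraction field is a root of the monic polynomial $\theta(P)\in R[X]$.
So $S\in R$, and $S\equiv s\bmod w$ lies in the maximal ideal.

Each $\theta(c_j)-c_j$ is divisible by $tz$ in $\cO[[z]]$, and the quotient has constant term $\mathrm dc_j/\mathrm dt$, which is a unit for $j=0$.
Therefore
\[
  \prod_{g\in\Gal(L|F)}(S-gs)=P(S)=\sum_{j<d}(c_j-\theta(c_j))S^j\in t^{m+1}wR^\times.
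\]
Each factor is thus a unit times a monomial in $s$ and $w$.
For $g\neq1$, reducing modulo $w$ shows that $S-gs\in s^{i(g)}R^\times$, where $i(g):=v_L(s-gs)$.
Hence $S-s=(S-gs)-(s-gs)$ is divisible by $s^{i(g)}$ for every $g\neq1$.
Comparing powers of $s$ gives
\[
  d(m+1)\geq\max_{g\neq1}i(g)+\sum_{g\neq1}i(g).
\]
By \cite[Chap.~IV, \S3, Lemma~3]{Ser}, the right-hand side is $d(u+1)$, where $u$ is the last jump.
\end{proof}

\begin{proposition}\label{prop:bound}
Let $G_1\supseteq\cdots\supseteq G_{m+1}=G_{m+2}=\cdots=1$ be normal subgroups of $G$ satisfying \eqref{eq:Np}.
If $\rho\in\Hom(\Gamma_F,G)$ satisfies $\rho(x_i)\in G_{a_i}$ for all $i$, then $\lastjump\rho\leq m$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basechange}, we may pass to an unramified extension and assume that $\rho(\phi)=1$, so that $\rho$ takes values in $G_1$.
By Lazard's theorem, it is then enough to treat groups $G=1+\fn$ with $G_n=1+\fn_n$, where
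\[
  \fn=\fn_1\supseteq\cdots\supseteq\fn_{m+1}=0,\qquad\fn_n\fn_{n'}\subseteq\fn_{n+n'},
\]
is a finite filtered associative $\F_p$-algebra without unit.
For $l\geq1$, put $\cN_l:=\sum_n\fn_n\otimes t^{-nl}\cO$.
These are subrings of $\fn\otimes F$.
They increase with $l$, and $\sigma(\cN_l)\subseteq\cN_{pl}$.
Call a homomorphism $\rho\colon\Gamma_F\to1+\fn$ \emph{small} if there are $D\in1+\cN_1$ and $f\in1+\fn\otimes F(p)$ with
\[
  \sigma(f)=Df\qquad\text{and}\qquad\tau(f)=f\rho(\tau)\quad\text{for all }\tau\in\Gamma_F.
\]

\emph{Step 1: small homomorphisms have last jump at most $m$.}
The coordinates of $f$ generate the fixed field $L$ of $\ker\rho$.
Write $E:=\theta(f)f^{-1}=1+\sum_{l\geq1}E_lz^l$.
Since $\theta$ commutes with $\sigma$,
\[
  E=\theta(D)^{-1}\,\sigma(E)\,D,\qquad\text{where }\sigma(E)=1+\sum_{j\geq1}\sigma(E_j)z^{pj}.
\]
We have $\theta(D)^{-1}\in1+\cN_1[[z]]$, so induction on $l$ gives $E_l\in\cN_l\subseteq\fn\otimes t^{-ml}\cO$.
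The coordinates of $\theta(f)=Ef$ therefore lie in $\cO_L[[w]][1/t]$, and Lemma~\ref{lem:disc} applies.

\emph{Step 2: if $\rho(x_i)\in1+\fn_{a_i}$ for all $i$, then $\rho$ is small.}
We use induction on $m$, the case $m=0$ being trivial.
Take $\bar D$ and $\bar f$ for $\rho\bmod\fn_m$, and lift $\bar D$ to $D\in1+\cN_1$.
Solving an Artin--Schreier equation in $\fn_m\otimes F(p)$, we lift $\bar f$ to a solution of $\sigma(f)=Df$.
Then $\rho_0(\tau):=f^{-1}\tau(f)$ is a small homomorphism, and $\delta:=\rho-\rho_0$ is a homomorphism $\Gamma_F\to\fn_m$.

If $a_i>m$, then $\rho(x_i)=1$ by assumption and $\rho_0(x_i)=1$ by Step~1.
So $\lastjump\delta\leq m$ by \eqref{eq:abelian}.
By Artin--Schreier theory, $\delta(\tau)=\tau(y)-y$ for some $y\in\fn_m\otimes F(p)$ such that $b:=\sigma(y)-y$ lies in $\fn_m\otimes t^{-m}\cO$.
As $\fn\fn_m=\fn_m\fn=0$, the pair $(D+b,f+y)$ shows that $\rho$ is small.
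\end{proof}

\subsection{An exact formula}

\begin{theorem}\label{thm:formula}
For every finite $p$-group $G$ and every $\rho\in\Hom(\Gamma_F,G)$, we have
\[
  H(\rho)=\max_i\,a_i\,\nu(\rho(x_i)).
\]
\end{theorem}

\begin{proof}
Denote the right-hand side by $M(\rho)$, and let $m:=M(\rho)$.
By Lemma~\ref{lem:norm}, the sets $G_n:=\{g\in G\mid n\nu(g)\leq m\}$ are normal subgroups satisfying \eqref{eq:Np}.
We have $G_{m+1}=1$ and $\rho(x_i)\in G_{a_i}$.
Proposition~\ref{prop:bound} gives, for all $G$ and $\rho$,
\begin{equation}\label{eq:upper}
  \lastjump\rho\leq M(\rho).
\end{equation}
Let $M_0(\rho):=\max_ia_i\,o(\rho(x_i))$.
Then
\[
  H(\rho)=\max(\lastjump\rho,\,2H(\bar\rho))\qquad\text{and}\qquad M(\rho)=\max(M_0(\rho),\,2M(\bar\rho)).
\]
By induction on the class, $H(\bar\rho)=M(\bar\rho)$.
It remains to show that $\lastjump\rho\geq m$ when $m=M_0(\rho)>2M(\bar\rho)$.

Write $m=ap^k$ with $p\nmid a$, and let $T$ be the set of indices of level $a$.
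For $i\in T$, the element $\zeta_i:=\rho(x_i)^{p^k}$ satisfies $\zeta_i^p=1$ since $M_0(\rho)=m$, and it is central since $M(\bar\rho)<m$.
For $i\notin T$ we have $a_i\,o(\rho(x_i))<m$.
Hence $\zeta_{i_0}\neq1$ for some $i_0\in T$.

Let $A:=(\Z/p^{k+1}\Z)^T$, with basis $(\epsilon_i)$.
Let $\alpha\colon\Gamma_F\to A$ send $x_i$ to $\epsilon_i$ for $i\in T$, and kill the other generators.
Let $C\subseteq G\times A$ be the central subgroup generated by the elements $(\zeta_i,p^k\epsilon_i)$; it meets $G$ trivially.
Consider
\[
  \tilde\rho:=(\rho,\alpha)\bmod C\colon\ \Gamma_F\longrightarrow\tilde G:=(G\times A)/C.
\]
We have $\tilde\rho(x_i)^{p^k}=1$ for $i\in T$, so $M_0(\tilde\rho)<m$.
The quotient of $\tilde G$ by its center is a quotient of $G/Z_1$, so $M(\tilde\rho)\leq\max(M_0(\tilde\rho),2M(\bar\rho))<m$.
By \eqref{eq:upper}, $\tilde\rho$ kills $\Gamma_F^m$.
Choose $\tau\in\Gamma_F^m$ with image $u_{i_0}^{p^k}\in U^m$.
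Then $(\rho(\tau),p^k\epsilon_{i_0})\in C$, which forces $\rho(\tau)=\zeta_{i_0}\neq1$.
\end{proof}

\subsection{Comparing two homomorphisms}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Theorem~\ref{thm:formula} gives $H(\bar\rho)=H(\bar\rho')=\max_ia_i\bar\nu(g_i)$, where $g_i:=\rho(x_i)=\rho'(x_i)$.
Define
\[
  P:=\{(g,g')\in G^2\mid g\equiv g'\bmod[G,G]\},\qquad
  P_j:=\{(g,g')\in P\mid g\in Z_{j+1},\ g\equiv g'\bmod Z_j\}.
\]
The group $P_0$ is the diagonal copy of $Z_1$.
We claim that $[P_j,P]\subseteq P_{j-1}$ for $j\geq1$.
Let $(g,g')\in P_j$ and $(y,y')\in P$, so that $[g,y]\in Z_j$.
In $G/Z_{j-1}$, the element $g$ lies in the second center and therefore commutes with the commutator subgroup, while $g'$ differs from $g$ by a central element.
Hence $[g,y]\equiv[g',y']\bmod Z_{j-1}$, as claimed.

It follows that $P_j/P_0$ lies in the $j$-th center of $P/P_0$.
Two conjugates of an element of $Z_{j+1}$ are congruent modulo $Z_j$.
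So $g^{p^k}\in Z_{j+1}$ implies $(g^y,g^{y'})^{p^k}\in P_j$, and we obtain
\begin{equation}\label{eq:pair}
  \nu_{P/P_0}\bigl((g^y,g^{y'})\bigr)\leq\bar\nu(g)\qquad\text{for all }g,y,y'\in G.
\end{equation}

Let $F'|F$ be unramified of degree $|G|$.
The homomorphism $(\rho,\rho')$ kills the Frobenius element $\phi^{|G|}$ of $F'$.
It sends each member $x_i^{\phi^l}$ of the adapted family of Lemma~\ref{lem:basechange} to a pair of conjugates of~$g_i$.
Thus it induces a homomorphism $\Gamma_{F'}\to P/P_0$, whose last jump is at most $H(\bar\rho)$ by \eqref{eq:upper} and~\eqref{eq:pair}.
For $v>H(\bar\rho)$, the image of $\Gamma_F^v$ under $(\rho,\rho')$ therefore lies in the diagonal subgroup~$P_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We have $\height\rho=\max(\lastjump\rho,H(\bar\rho))=\inf\{v>H(\bar\rho)\mid\rho(\Gamma_F^v)=1\}$.
By Theorem~\ref{thm:local}, this depends only on the $\rho(x_i)$.
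Now apply Theorem~\ref{thm:abstract}.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $n$ be a power of $p$, and suppose that every $g\in G$ with $g^n=1$ lies in $Z_l$.
Then $\nu_G(g)\geq n\,\nu_{G/Z_l}(gZ_l)$ for all $g\in G$, and $H(\rho)\geq nH(\rho\bmod Z_l)$ for all $\rho\in\Hom(\Gamma_F,G)$.
\end{lemma}

\begin{proof}
If $g^{p^k}\notin Z_{l+j}$, some commutator $u=[g^{p^k},y_1,\dots,y_j]$ lies outside $Z_l$.
Then $u^n\neq1$, so $n\leq\nu(u)\leq\nu(g)/(2^jp^k)$ by Lemma~\ref{lem:norm}.
This proves the first claim, and the second follows by Theorem~\ref{thm:formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Theorem~\ref{thm:all}, it is enough to show that $\height=\lastjump$.
Let $H_2:=H(\rho\bmod Z_2)$.
By Lemma~\ref{lem:gap},
\[
  eH_2\leq H(\rho)=\max(\lastjump\rho,\,2\lastjump\bar\rho,\,4H_2)\leq\max(2\lastjump\rho,\,4H_2).
\]
Since $e>4$, this gives $eH_2\leq2\lastjump\rho$.
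Hence $H(\bar\rho)=\max(\lastjump\bar\rho,2H_2)\leq\lastjump\rho$.
\end{proof}

\subsection{Groups of exponent~$3$}

Here the adapted family has to be chosen with care.
We first recall Abrashkin's theory in class~$2$ and exponent~$p$, for odd~$p$.
Every finite group of class at most~$2$ and exponent $p$ is a Lie $\F_p$-algebra $\fh$ of class at most $2$, equipped with the law $X\circ Y=X+Y+\frac12[X,Y]$.
Consider a finite sum $D=\sum D_at^{-a}$ over positive integers $a$ prime to $p$, with $D_a\in\fh\otimes\F_q$, and set $D_a:=0$ for all other~$a$.
Choose $f\in\fh\otimes F(p)$ with $\sigma(f)=D\circ f$, and put $\rho_D(\tau):=(-f)\circ\tau(f)$.

\begin{theorem}[{\cite{Abr95}; see \cite[Theorem~3.20 and Corollary~6.1]{GS25}}]\label{thm:abr}
After a finite unramified extension of $F$, every homomorphism $\Gamma_F\to(\fh,\circ)$ has the form $\rho_D$.
For $v>0$, we have $\rho_D(\Gamma_F^v)=1$ if and only if
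\[
  \gamma D_\gamma+\tfrac12\sum_{a+b=\gamma}a[D_a,D_b]=0
  \qquad\text{and}\qquad
  \sum_{a+bp^{-n}=\gamma'}a[D_a,\sigma^{-n}(D_b)]=0
\]
for all integers $\gamma\geq v$, all $n\geq1$, and all rational numbers $\gamma'\geq v$ with denominator $p^n$.
\end{theorem}

(The cited parametrization allows a constant term $D_0$.
We removed it by replacing $f$ with $y\circ f$, where $y$ is a constant satisfying $\sigma(y)\circ D_0=y$.)

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $N:=\gamma_3(G)$ and $Q:=G/[G,G]$, both written additively.
By Levi's theorem, $N$ is central, $[G,G]$ is abelian, and $[x,y,z]$ defines an alternating trilinear map $Q^3\to N$.
Let $I:=\Gamma_F^0$, and let $\Phi\subseteq I$ be generated by the cubes and the commutators of elements of~$I$.

\emph{Step 1: the adapted family.}
Let $\cD:=\bigoplus_a\F_qt^{-a}$, where $a$ runs over the positive integers prime to~$3$.
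For $c\in\cD\otimes_{\F_q}\F_{q^3}$, let $\chi_c\colon I\to\F_3$ be the Artin--Schreier character of~$c$.
If $c\neq0$, its last jump is the pole order of $c$.
By duality, every $\F_3$-linear form on $\bigoplus_{b\geq a,\,3\nmid b}\F_{q^3}t^{-b}$ is therefore of the form $c\mapsto\chi_c(x)$ with $x\in\Gamma_F^a$.

Choose $\lambda\in\F_{q^3}$ with $\lambda^q=\lambda+1$.
We have $\cD\cap\lambda\cD=0$, and $U^a/U^{a+1}$ is dual to $\F_qt^{-a}$.
So we can choose the adapted family such that $\chi_{\lambda c}(x_i)=0$ for all $i$ and all $c\in\cD$.
As $\chi_c(\tau^\phi)=\chi_{\phi(c)}(\tau)$, we then have
\begin{equation}\label{eq:lambda}
  \chi_{\lambda c}(x_i^{\phi^l})=l\,\chi_c(x_i)\qquad\text{for }c\in\cD\text{ and }l\in\Z.
\end{equation}
Let $\rho,\rho'\in\Hom(\Gamma_F,G)$ agree on this family, with $\rho'(\phi)=1$, and put $g:=\rho(\phi)$.
By Theorem~\ref{thm:abstract}, it suffices to show that $\rho$ and $\rho'$ have the same last jump.

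\emph{Step 2: comparison on $\Phi$.}
Both $\rho$ and $\rho'$ induce the same map $I\to Q$, which is $\chi_c$ for a unique $c\in Q\otimes\cD$.
For $\tau\in I$, we have
\[
  \rho(\tau)\equiv\rho'(\tau)\,[\chi_{\lambda c}(\tau),g]\pmod N.
\]
Indeed, both sides are homomorphisms $I\to G/N$, and by \eqref{eq:lambda} they agree on the generators~$x_i^{\phi^l}$.
So $\delta(\tau):=\rho'(\tau)^{-1}\rho(\tau)$ defines a homomorphism $\Phi\to N$, which kills cubes.
Writing $\omega(x,y):=[x,y,g]$ and expanding commutators, we find
\[
  \delta([\tau,\tau'])=-\omega\bigl(\chi_{\lambda c}(\tau),\chi_c(\tau')\bigr)-\omega\bigl(\chi_c(\tau),\chi_{\lambda c}(\tau')\bigr).
\]
Let $\fh:=Q\oplus N$, with bracket $[(x,z),(x',z')]:=(0,\omega(x,x'))$.
For $\mu\in\F_{q^3}$, the homomorphism $\chi_{\mu c}\colon I\to Q$ lifts to $(\fh,\circ)$.
Any lift restricts to a homomorphism $\varepsilon_\mu\colon\Phi\to N$ that kills cubes and sends $[\tau,\tau']$ to $\omega(\chi_{\mu c}(\tau),\chi_{\mu c}(\tau'))$.
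Hence $\varepsilon_\mu$ does not depend on the lift, and
\begin{equation}\label{eq:delta}
  \delta=\varepsilon_1+\varepsilon_\lambda-\varepsilon_{1+\lambda}.
\end{equation}

\emph{Step 3: if $v>0$ and $\rho'(\Gamma_F^v)\subseteq N$, then $\delta$ vanishes on $\Gamma_F^v\cap\Phi$.}
View $G/N$ as a Lie algebra.
Extend the linear map $[G,G]/N\to N$, $u\mapsto[u,g]$, to a linear map $\ell\colon G/N\to N$.
Then $X\mapsto(X\bmod[G,G],\,\ell(X))$ is a homomorphism $G/N\to\fh$.
Composing it with $\rho'$ gives a lift of $\chi_c$ that kills $\Gamma_F^v$.

Over an unramified extension containing $\lambda$, this lift is $\rho_D$ for some $D=(c,c')$.
Replace $D$ by $D_\mu:=(\mu c,\mu^2c')$.
The $Q$- and $N$-components of the equations of Theorem~\ref{thm:abr} are then multiplied by $\mu$, by $\mu^2$ or by $\mu\sigma^{-n}(\mu)$.
So $\rho_{D_\mu}$ is a lift of $\chi_{\mu c}$ that kills $\Gamma_F^v$.
Thus every $\varepsilon_\mu$ vanishes on $\Gamma_F^v\cap\Phi$, and so does $\delta$ by \eqref{eq:delta}.

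\emph{Step 4: conclusion.}
Let $v>0$, and suppose that one of $\rho$, $\rho'$ kills $\Gamma_F^v$.
Then both kill all conjugates of the $x_i$ with $a_i\geq v$.
Since $G/N$ has class at most~$2$, Theorem~\ref{thm:local} shows that $\rho\bmod N$ and $\rho'\bmod N$ have the same last jump.
By Step~3, $\rho$ and $\rho'$ agree on $\Gamma_F^v\cap\Phi$.

Every character $I\to\F_3$ extends to some $\Gamma_{F'}$ with $F'|F$ finite and unramified.
By Lemma~\ref{lem:basechange} and \eqref{eq:abelian}, it kills $\Gamma_F^v$ as soon as it kills the conjugates of the $x_i$ with $a_i\geq v$.
By duality, these conjugates and $\Gamma_F^v\cap\Phi$ generate $\Gamma_F^v$.
Hence $\rho$ and $\rho'$ both kill $\Gamma_F^v$.
\end{proof}

\section{An application: counting extensions with $p$-central Galois group}\label{sec:application}

Let $n:=p$ if $p$ is odd and $n:=4$ if $p=2$.
The group $G$ is called \emph{$p$-central} if every $g\in G$ with $g^n=1$ is central.
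The congruence subgroups mentioned after Theorem~\ref{thm:main} are examples.

\begin{theorem}\label{thm:central}
Let $G\neq1$ be $p$-central, and let $p^r$ be the number of $g\in G$ with $g^p=1$.
\begin{itemize}
  \item[(i)] Formula \eqref{eq:abelian} holds for $G$. In particular, last jumps are integers.
  \item[(ii)] There are an abelian $p$-group $A$ of rank $r$ and a bijection $\Hom(\Gamma_K,G)\simeq\Hom(\Gamma_K,A)$ preserving the last jump at every place.
  \item[(iii)] Let $K=\F_q(T)$, and let $N_X$ be the number of $\rho\in\Hom(\Gamma_K,G)$ with $\sum_\fp\deg\fp\cdot\lastjump(\rho\restfp)=X$.
  Then $\sum_XN_XY^X$ is a rational function of $Y$, and $N_X\sim Cq^{(r+1)X}$ for some $C>0$ as the integer $X$ tends to infinity.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:gap} gives $\nu\geq n\bar\nu$ and $H(\rho)\geq nH(\bar\rho)$.
Since $n>2$, it follows that $\nu=o$ and $H=\lastjump$.
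So (i) is Theorem~\ref{thm:formula}.

By Lemma~\ref{lem:norm}, $\Omega_k:=\{g\mid g^{p^k}=1\}=\{g\mid\nu(g)<p^k\}$ is a subgroup.
On $\Omega_{k+1}$ we have $2\bar\nu<p^k$, so $g\mapsto g^{p^k}$ is a homomorphism on $\Omega_{k+1}$, with kernel $\Omega_k$.
The images of these homomorphisms decrease with $k$, hence so do the indices $[\Omega_{k+1}:\Omega_k]$.
There is therefore an abelian group $A$ with $|A[p^k]|=|\Omega_k|$ for all~$k$.
Choose a bijection $G\to A$ that preserves the orders of elements, and apply it to the coordinates of Lemma~\ref{lem:free}.
By (i), this proves~(ii).

For abelian groups, (iii) is the main result of \cite{Gun}.
The general case follows from~(ii).
\end{proof}

\section{On the failure of the principle}\label{sec:failure}

\subsection{Last jump equal to~$1$}

\begin{lemma}\label{lem:one}
A local homomorphism $\rho$ has last jump at most~$1$ if and only if $\rho(x_i)=1$ whenever $a_i>1$ and $\rho(\Gamma_F^0)$ is elementary abelian.
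\end{lemma}

\begin{proof}
The conditions are necessary because the quotients of the wild ramification filtration are elementary abelian.
Conversely, pass to an unramified extension over which $\rho$ kills the Frobenius element, and use Lemma~\ref{lem:basechange} and \eqref{eq:abelian}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Suppose that all maximal elementary abelian subgroups are normal.
By \eqref{eq:inertia}, the group $\rho(\Gamma_F^0)$ is then elementary abelian if and only if the group generated by the $\rho(x_i)$ is.
By Lemma~\ref{lem:one}, the sets of homomorphisms with last jump $0$ and with last jump $1$ are Frobenius-free, and Theorem~\ref{thm:abstract} applies.

Now let $B\simeq\F_p^r$ be a maximal elementary abelian subgroup that is not normal.
Let $\fp$ be as in the statement, of degree $d$.
Let $x_1,\dots,x_m$ be the elements of level~$1$ in an adapted family at~$\fp$, so that $m\geq d$.
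For $(g,b)\in G\times G^m$, let $N(g,b)$ be generated by the conjugates of $b_1,\dots,b_m$ under the powers of $g$.
By Lemmas~\ref{lem:free} and~\ref{lem:one}, the local homomorphisms with last jump at most~$1$ correspond to the elements of
\[
  S_{\mathrm{loc}}:=\{(g,b)\mid N(g,b)\text{ is elementary abelian}\}.
\]
Let $\rho_{g,b}\in\Hom(\Gamma_K,G)$ send the global Frobenius element to $g$, send $x_i$ to $b_i$ for $i\leq m$, and kill all other generators.
Put $\Psi(g,b):=\rho_{g,b}(\phi_\fp)$.
The global homomorphisms that are unramified outside $\fp$ and have last jump at most~$1$ at $\fp$ correspond to the elements of
\[
  S_{\mathrm{glob}}:=\{(g,b)\mid N(\Psi(g,b),b)\text{ is elementary abelian}\}.
\]
The group $N(g,b)$ is normal in the image of $\rho_{g,b}$, so it contains $N(\Psi(g,b),b)$.
Hence $S_{\mathrm{loc}}\subseteq S_{\mathrm{glob}}$.
Both sets account for exactly $|G|$ unramified homomorphisms, so it remains to show that the inclusion is strict.

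Choose $g$ outside the normalizer of $B$ such that $g^p$ normalizes $B$.
Suppose that $b\in B^m$ generates $B$ and satisfies $\Psi(g,b)=g^d$.
Since $p\mid d$, we have $N(\Psi(g,b),b)=B$.
On the other hand, $N(g,b)$ strictly contains $B$ and so is not elementary abelian.
Thus $(g,b)\in S_{\mathrm{glob}}\setminus S_{\mathrm{loc}}$, and it suffices to find such a~$b$.

Let $\fn$ be the augmentation ideal of $\F_p[G]$, so that $\fn^{|G|}=0$.
Let $\mathrm{Pol}_l$ be the space of polynomial functions of degree at most $l$ on $B^m\simeq\F_p^{rm}$.
Then
\[
  \mathcal P:=1+\sum_{l\geq1}\fn^l\otimes\mathrm{Pol}_l
\]
is a finite $p$-group of functions $B^m\to1+\fn$.
It contains the constant function $g$.
It also contains the projections $b\mapsto b_i$, because $y^s=\sum_{l<p}\binom sl(y-1)^l$ for $y\in B$ and $s\in\F_p$.
By Lemma~\ref{lem:free}, there is a homomorphism $\Gamma_K\to\mathcal P$ whose evaluation at each $b$ is $\rho_{g,b}$.
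So $b\mapsto\Psi(g,b)$ belongs to $\mathcal P$.

The condition $\Psi(g,b)=g^d$ is therefore a system of at most $|G|$ polynomial equations, each of degree at most $|G|$.
It has the solution $b=(1,\dots,1)$, for which $\rho_{g,b}$ comes from a constant field extension.
Warning's second theorem \cite[Theorem~6.11]{LN} states that a solvable system over $\F_p$ in $n$ variables, whose degrees sum to at most $D<n$, has at least $p^{n-D}$ solutions.
So we have at least $p^{rm-|G|^2}$ solutions.
At most $|B|\,p^{(r-1)m}$ tuples fail to generate~$B$, and this number is smaller because $m\geq2|G|^2$.
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
The positive assertions are cases of Theorem~\ref{thm:main}.
For the others, note that $K$ has places of every sufficiently large degree.
By Theorem~\ref{thm:failure}, the principle therefore implies that every elementary abelian subgroup of $G$ lies in a normal one.

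(i) Assume that the principle holds.
Two elements $a,b$ of order $p$ lie in normal elementary abelian subgroups $A,B$.
Then $[a,b]\in A\cap B$ commutes with $a$ and $b$, so $(ab)^p=[b,a]^{\binom p2}=1$.
Hence $G$ has exponent dividing~$p$.
Every $a\in G$ now lies in a normal abelian subgroup, so $[g,a,a]=1$ for all $g$ and $a$.
We conclude by Levi's theorem.

(ii) In the dihedral group of order~$16$, the subgroup generated by a reflection and the center is maximal elementary abelian and not normal.
For odd $p$, let a generator of $\Z/p\Z$ act on $\F_p^3$ by a single unipotent Jordan block.
The group $\F_p^3\rtimes\Z/p\Z$ is generated by elements of order $p$, has class~$3$, and has exponent~$9$ if $p=3$.
So the principle fails for it by~(i).
For $n\geq4$, the unitriangular matrices $1+E_{12}$ and $1+E_{34}$ commute and have order~$p$.
But the first does not commute with the conjugate of the second by $1+E_{23}$.

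(iii) Suppose that the principle holds throughout $\mathcal V$ and that some member has class at least~$3$.
Passing to a quotient, we find $G\in\mathcal V$ of class~$3$ with $\gamma_3(G)^p=1$.
Let $E$ be the free group on $a,b,g$ in the variety generated by $G$.
It embeds in a finite power of $G$, so $E\in\mathcal V$.

Let $R$ be the normal closure of $a^p$, $b^p$ and $[a,b]$.
In $E/R$, the elements $a$ and $b$ lie in a normal abelian subgroup, so $[g,a,b]\in R$.
The elements $a^p$, $b^p$ and $[a,b]$ lie in the second center of $E$.
Hence
\[
  [g,a,b]=u\,[a^p,g]^k\,[b^p,g]^l\,[a,b,g]^s
\]
for some $u\in\langle a,b\rangle$ and integers $k,l,s$.
This relation is preserved by every substitution of the generators.
Substituting $g=1$ gives $u=1$.
Substituting $b=1$ gives $[a^p,g]^k=1$, and substituting $a=1$ gives $[b^p,g]^l=1$.
Finally, substituting $b=a$ gives $[g,a,a]=1$.
So $G$ satisfies this identity, which contradicts Levi's theorem.
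\end{proof}

\subsection{Optimality of the weights}

\begin{proposition}\label{prop:optimal}
Let $p=2$ and $K=\F_q(T)$.
Let $1=c_0\leq c_1\leq\cdots$ be real numbers, and suppose that $c_j<2^{j-1}$ for some~$j$.
Then the dihedral group of order $2^{j+2}$ does not satisfy the local--global principle for $f(\rho):=\max_ic_i\lastjump(\rho\bmod Z_i)$.
\end{proposition}

\begin{proof}
Write $G=A\rtimes\{\pm1\}$ with $A=\Z/2^{j+1}\Z$, so that $Z_i=A[2^i]$ for $i\leq j$ and $Z_{j+1}=G$.
Let $\fp$ be a place of degree~$2$.
We compare the number of local homomorphisms at $\fp$ with $f\leq c_j$ to the number of global homomorphisms that are unramified outside $\fp$ and satisfy $f\leq c_j$ at $\fp$.
The principle would make these numbers equal.
In both cases, $\chi:=\rho\bmod A$ has last jump at most~$1$.

\emph{Unramified $\chi$.}
This case occurs exactly when all $\rho(x_i)$ lie in $A$.
By Lemma~\ref{lem:basechange} and \eqref{eq:abelian}, $f(\rho)$ then depends only on the $\rho(x_i)$.
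By Theorem~\ref{thm:abstract}, the local and global contributions are equal.

\emph{Ramified $\chi$.}
Locally and globally, there are $2(q^2-1)$ choices for $\chi$.
Fix one, and let $L$ be the corresponding quadratic extension, with prime $\fP$ above $\fp$.
A lift $\rho$ of $\chi$ is determined by its restriction $\psi\colon\Gamma_L\to A$ and by its value on one element outside $\Gamma_L$.
That value may be any of the $|A|$ reflections, and the only constraint on $\psi$ is that it vanish on the image of the transfer.
By class field theory, $\psi$ is thus an $A$-valued character of $L_\fP^\times/K_\fp^\times$ in the local case, and of the quotient of the id\`ele class group of $L$ by that of $K$ in the global case.

We have $\Gamma_{K_\fp}^v=\Gamma_{L_\fP}^{2v-1}$ for $v>1$.
So $f(\rho)\leq c_j$ if and only if $\psi$ kills
\[
  V:=\prod_{i=0}^j\bigl(U_\fP^{n_i}\bigr)^{2^i},\qquad\text{where }n_i:=\lfloor2c_j/c_i\rfloor
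\]
and $U_\fP^n$ is the $n$-th higher unit group.
Put $W:=\cO_\fP^\times/\cO_\fp^\times V$.
For suitable uniformizers $t$ of $K_\fp$ and $s$ of $L_\fP$, we have $s^{-2}+s^{-1}=t^{-1}$, that is, $s^2=t+ts$.
In particular, $|W|$ does not depend on $\chi$.
Induction on $k$ shows that the $2^k$-th power of any element of $\cO_\fP=\cO_\fp+\cO_\fp s$ lies in $\cO_\fp+\cO_\fp t^{2^k-1}s$.
Since $n_0\leq2^j-1$, the group $W$ is killed by $2^{j-1}$.

Locally, $L_\fP^\times/K_\fp^\times V$ has order $2|W|$.
As $A$ is cyclic, there are at most $2|W|$ choices for~$\psi$.

Globally, the choices for $\psi$ are the $A$-valued characters of the group $R$ obtained from the id\`ele class group of $L$ by dividing out the id\`eles of $K$, the units at the places other than $\fP$, and $V$.
Observe that an element $\alpha\in L^\times$ with Galois-invariant divisor lies in $K$.
Indeed, the ratio of $\alpha$ to its conjugate is a constant with square~$1$.
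It follows that $W\to R$ is injective, so there is an exact sequence
\[
  0\longrightarrow W\longrightarrow R\longrightarrow C:=\Pic(L)/\Pic(K)\longrightarrow0.
\]
Let $D$ be the pullback to $L$ of a place of degree~$1$.
Then $2(\fP-D)$ is principal, whereas $\fP-D$ is not, by the same observation.
So $|\Pic^0(L)|$ is even, and $|C|=2|\Pic^0(L)|$ is divisible by~$4$.
The preimage of $C[4]$ in $R$ is killed by $2^{j+1}$, whence
\[
  |\Hom(R,A)|=|R[2^{j+1}]|\geq|W|\cdot|C[4]|\geq4|W|.
\]
The global count therefore exceeds the local one.
\end{proof}

\end{document}
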